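\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.}\hskip 6pt}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sch}{\mathsf{s}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf On Kakeya's Conjecture on Fundamental Systems of Power Sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kakeya proved that $n$ power sums in $n$ variables generate the field of symmetric rational functions whenever the positive integers missing from their set of exponents are closed under addition, and he conjectured the converse. We show that the degree of the field extension is the degree of a projective variety whose linear equations are indexed by the gaps of the semigroup generated by the missing integers. This proves Kakeya's conjecture. It also gives the answer in every characteristic, sharp bounds for the degree, and a product formula when negative exponents are allowed.
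\end{abstract}

\noindent {\bf Keywords}: power sum, symmetric function, core partition, $\beta$-set, order ideal, numerical semigroup

\noindent {\bf AMS Subject Classifications}: 05E05, 05A17, 20M14, 14E05

\section{Introduction}

This paper settles a conjecture of Kakeya from the 1920s on the sets of power sums that generate the field of symmetric rational functions.

Let $K$ be a field. Denote by $e_k$ the $k$th elementary symmetric polynomial in $x_1,\ldots,x_n$, and let $p_k=x_1^k+\cdots+x_n^k$. The symmetric rational functions form the field $F_n=K(e_1,\ldots,e_n)$. For a set $A$ of $n$ positive integers, we put
\[
K(p_A)=K(p_a \mid a\in A),\qquad d_K(A)=[F_n:K(p_A)].
\]
The number of variables is always $|A|$. We call $A$ \emph{fundamental} over $K$ if $K(p_A)=F_n$. For example, $\{1,3\}$ is fundamental over $\QQ$, because $e_1=p_1$ and $e_2=(p_1^3-p_3)/(3p_1)$. The set $\{1,4\}$ is not, because $p_4=e_1^4-4e_1^2e_2+2e_2^2$ is quadratic in $e_2$.

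By Newton's identities, $\{1,2,\ldots,n\}$ is fundamental over $\QQ$. Vahlen \cite{Vahlen} showed that so is the set of the first $n$ positive integers not divisible by a given integer $s\geq 2$. Kakeya \cite{Kakeya} proved that $A$ is fundamental over $\QQ$ whenever $\NN^+\setminus A$ is closed under addition, that is, whenever $A$ is the set of gaps of a numerical semigroup. Foulkes \cite{Foulkes} treated this theorem by means of Schur functions. Sch\"onhage \cite{Schonhage} used the exponents prime to the characteristic to recover a polynomial from its power sums in positive characteristic. Mead and Stein \cite{MS} computed $d_\QQ(A)$ for $n=2$. Dvornicich and Zannier \cite{DZ} proved that in characteristic zero any $n+1$ power sums whose exponents have no common factor generate $F_n$. The fibers of the map $(p_a)_{a\in A}$ have also been studied by Conca, Krattenthaler and Watanabe \cite{CKW} and by Mel\'anov\'a, Sturmfels and Winter \cite{MSW}.

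Kakeya conjectured that his sets are the only fundamental ones. To our knowledge this has remained open; see the entry \cite{OEIS}, where the resulting count of fundamental sets is recorded as conjectural.

\begin{conj}\label{conj}
If a set $A$ of $n$ positive integers is fundamental over $\QQ$, then $\NN^+\setminus A$ is closed under addition.
\end{conj}

The conjecture can be restated in terms of core partitions. The $\beta$-set $\beta(\lambda)$ of a partition $\lambda$ consists of the hook lengths in its first column. Every finite set of positive integers is the $\beta$-set of exactly one partition. We say that $\lambda$ is an $s$-core if $s$ divides none of its hook lengths. For positive integers $s_1,\ldots,s_r$, let $P_{(s_1,\ldots,s_r)}$ be the set of positive integers that are not sums of terms from $\{s_1,\ldots,s_r\}$, repetitions being allowed. It is partially ordered by the relations $y>y-s_i$ between its elements. Extending work of Anderson \cite{Anderson}, Yang, Zhong and Zhou \cite{YZZ} identified the order ideals of this poset with the $\beta$-sets of the partitions that are $s_i$-cores for all $i$.

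We use this notation with the \emph{missing} exponents as moduli. Let $s_1,\ldots,s_r$ be the positive integers up to $2\max A+1$ that do not belong to $A$, and set
\[
P_A=P_{(s_1,\ldots,s_r)}.
\]
Every integer larger than $\max A$ is a sum of these moduli. Hence $P_A\subseteq A$, and $A\setminus P_A$ consists of those elements of $A$ that are sums of positive integers outside $A$. Figure \ref{fig} shows two examples. For $A=\{1,2,4,7\}$ we have $P_A=A$, and for $A=\{1,4,5\}$ we have $P_A=\{1\}$.

\begin{figure}[h]
\begin{center}
\begin{ytableau}
7&4&2&1\\
4&1\\
2\\
1
\end{ytableau}
\hspace{2.5cm}
\begin{ytableau}
5&3&2\\
4&2&1\\
1
\end{ytableau}
\end{center}
\caption{Hook lengths of the partitions with $\beta$-sets $\{1,2,4,7\}$ and $\{1,4,5\}$.}
\label{fig}
\end{figure}

Call $A$ \emph{admissible} over $K$ if none of its elements is zero in $K$. In characteristic zero every set is admissible. Our main result contains Conjecture \ref{conj} as the case $K=\QQ$.

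\begin{thm}\label{thm:main}
Let $K$ be any field, and let $A=\beta(\lambda)$ be a set of $n\geq 1$ positive integers. If $A$ is fundamental over $K$, then it is admissible. If $A$ is admissible, then $d_K(A)$ is finite,
\begin{equation}\label{eq:main}
d_K(A)\geq 1+|A\setminus P_A|,
\end{equation}
and the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $A$ is fundamental over $K$;
\item[\rm(ii)] $\lambda$ is an $s$-core for every positive integer $s\notin A$;
\item[\rm(iii)] $\NN^+\setminus A$ is closed under addition.
\end{itemize}
\end{thm}

In characteristic zero, each poset $P_{(s_1,\ldots,s_r)}$ that fails to contain $A$ gives a further lower bound. For $a\in A\setminus P_A$, let $\ell_A(a)$ be the largest number of terms in an expression of $a$ as a sum of positive integers outside $A$.

\begin{thm}\label{thm:bounds}
Let $K$ have characteristic zero, and let $A$ be a set of $n\geq 1$ positive integers.
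\begin{itemize}
\item[\rm(a)] Let $s_1,\ldots,s_r$ be any positive integers with $A\not\subseteq P_{(s_1,\ldots,s_r)}$, and let $a$ be the smallest element of $A$ outside this poset. If $a$ is a sum of $\ell$ terms from $\{s_1,\ldots,s_r\}$, then $d_K(A)\geq \ell$.
\item[\rm(b)] We have $d_K(A)\leq \prod_{a\in A\setminus P_A}\ell_A(a)$.
\end{itemize}
\end{thm}

The definitions of $d_K(A)$ and of fundamental and admissible sets also make sense for sets of nonzero integers. We set $d_K(\emptyset)=1$.

\begin{thm}\label{thm:laurent}
Let $A$ be an admissible set of $n\geq 1$ nonzero integers. Put $A^+=\{a\in A\mid a>0\}$ and $A^-=\{-a\mid a\in A,\ a<0\}$. Then
\[
d_K(A)=d_K(A^+)\,d_K(A^-).
\]
\end{thm}

The new step in the proofs is Theorem \ref{thm:degree}. It identifies $d_K(A)$ with the degree of a group of truncated power series, viewed as a subvariety of projective space. Its proof counts the members of a family of divisors that pass through general points. This count is the classical index of an algebraic series on a curve, familiar from the theorem of Castelnuovo and Humbert that series of index one are essentially linear. We do not use that theorem. The equivalence of (ii) and (iii) is known, see Keith and Nath \cite{KN}, and in characteristic zero the implication from (iii) to (i) is Kakeya's theorem.

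\section{Proof of Conjecture \ref{conj}}\label{sec:2}

In this section, we attach to $A$ an algebraic group $H$ and show that its degree is $d_K(A)$. We then show that the coordinates vanishing on $H$ are those indexed by $P_A$. Theorem \ref{thm:main} follows by comparing the degree of $H$ with its codimension in its linear span.

We begin with the correspondence of Yang, Zhong and Zhou \cite[Theorem 2.2]{YZZ}.

\begin{thm}\label{thm:YZZ}
A partition $\lambda$ is an $s_i$-core for all $1\leq i\leq r$ if and only if $\beta(\lambda)$ is an order ideal of $P_{(s_1,\ldots,s_r)}$.
\end{thm}

\begin{lem}\label{lem:core}
Each of the statements {\rm(ii)} and {\rm(iii)} in Theorem \ref{thm:main} is equivalent to $A=P_A$.
\end{lem}

\pf
The largest hook length of $\lambda$ is $\max A$, so (ii) needs to be checked only for the moduli that define $P_A$. By Theorem \ref{thm:YZZ}, it holds if and only if $A$ is an order ideal of $P_A$. Since $P_A\subseteq A$, this means that $A=P_A$. Statement (iii) says that no element of $A$ is a sum of positive integers outside $A$, which again means that $A=P_A$.
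\qed

\medskip
The next lemma allows negative exponents, since we shall need them in Section \ref{sec:4}.

\begin{lem}\label{lem:sep}
Let $A$ be a set of $n$ nonzero integers. If $A$ is fundamental over $K$, then it is admissible. If $A$ is admissible, then $F_n$ is a finite separable extension of $K(p_A)$.
\end{lem}

\pf
Suppose that $K$ has characteristic $q>0$ and that $q$ divides some $a\in A$. Then $p_a=(p_{a/q})^q$ has zero differential in $F_n$. The module of differentials of $F_n$ over $K$ has dimension $n$, and it is spanned by the differentials of any set of generators. Hence $A$ is not fundamental.

If $A$ is admissible, then the Jacobian
\[
\det\left(\frac{\partial p_a}{\partial x_j}\right)=\Big(\prod_{a\in A}a\Big)\det\big(x_j^{a-1}\big)
\]
is nonzero, because the last determinant is a signed sum of distinct Laurent monomials. So $K(x_1,\ldots,x_n)$ is finite and separable over $K(p_A)$, and the same holds for its subfield $F_n$.
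\qed

\medskip
Tensoring both fields with an algebraic closure of $K$ does not change $d_K(A)$. We may therefore assume in all proofs below that $K$ is algebraically closed. For the rest of this section, $A$ is an admissible set of $n$ positive integers. Fix an integer $N\geq\max A$.

Let $R=K[T]/(T^{N+1})$. We identify its elements with polynomials $f=f_0+f_1T+\cdots+f_NT^N$, and we take $f_0,\ldots,f_N$ as homogeneous coordinates on $\PP^N=\PP(R)$. The affine chart
\[
U=\{f\in R\mid f_0=1\}\subseteq \PP^N
\]
is a group under the multiplication of $R$. For $f\in U$, define $\pi_1(f),\ldots,\pi_N(f)$ by
\begin{equation}\label{eq:pi}
-\frac{Tf'(T)}{f(T)}\equiv\sum_{j=1}^N\pi_j(f)T^j \pmod{T^{N+1}}.
\end{equation}
Then $\pi_j(fg)=\pi_j(f)+\pi_j(g)$ and $\pi_j(1-yT)=y^j$. Multiplying \eqref{eq:pi} by $f$ and using induction on $j$, we get
\begin{equation}\label{eq:newton}
\pi_j(f)=-jf_j+W_j(f_1,\ldots,f_{j-1}),
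\end{equation}
where $W_j$ is an integer combination of monomials $f_{j_1}\cdots f_{j_m}$ with $m\geq2$ and $j_1+\cdots+j_m=j$.

Consider the homomorphism $\pi=(\pi_a)_{a\in A}\colon U\to K^n$ and its kernel
\[
H=\{f\in U\mid \pi_a(f)=0\mbox{ for all }a\in A\}.
\]
We write $\overline{X}$ for the closure of a set $X$ in projective space.

\begin{lem}\label{lem:fiber}
The functions $f_s$ with $s\in\{1,\ldots,N\}\setminus A$, together with the functions $\pi_a$ with $a\in A$, define an isomorphism of varieties $U\to K^N$. In particular, every fiber $X$ of $\pi$ is smooth and irreducible of dimension $N-n$, and its tangent spaces are the kernels of $d\pi$. Moreover, $\deg\overline{X}=\deg\overline{H}$.
\end{lem}

\pf
By \eqref{eq:newton}, the change of coordinates is triangular. Its diagonal coefficients are $1$ or $-a$ with $a\in A$, and these are nonzero in $K$. This proves the first two assertions. Each fiber is a coset $uH$ with $u\in U$. Multiplication by $u$ is a linear automorphism of $R$, so it induces a projective transformation carrying $\overline{H}$ to $\overline{X}$.
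\qed

\medskip
To compute this degree, we use a special family of linear spaces. For $0\leq k\leq N$ and $t=(t_1,\ldots,t_k)\in K^k$, put
\[
q_t=(1-t_1T)\cdots(1-t_kT),\qquad L_t=\PP\{q_tg\mid \deg g\leq N-k\}.
\]
Thus $L_t$ is a linear subspace of $\PP^N$ of dimension $N-k$.

\begin{lem}\label{lem:slice}
Let $Z\subseteq\PP^N$ be a closed set of dimension less than $k$. Then $L_t\cap Z=\emptyset$ for all $t$ in a nonempty open subset of $K^k$.
\end{lem}

\pf
For $y\in K$, let $\Pi_y$ be the hyperplane $\sum_{j=0}^Nf_jy^{N-j}=0$. A given point of $\PP^N$ lies on at most $N$ of these hyperplanes. Hence we can choose $t_1$ so that $\Pi_{t_1}$ contains no irreducible component of $Z$. Next choose $t_2$ so that $\Pi_{t_2}$ contains no component of $Z\cap\Pi_{t_1}$, and so on. The dimension drops at each step until the intersection is empty. Thus
\begin{equation}\label{eq:empty}
Z\cap\Pi_{t_1}\cap\cdots\cap\Pi_{t_k}=\emptyset
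\end{equation}
for some $t$. Since $Z$ is projective, the set of all $t$ satisfying \eqref{eq:empty} is open. Shrinking it, we may assume that $t_1,\ldots,t_k$ are distinct and nonzero. Then $f\in\Pi_{t_i}$ if and only if $1-t_iT$ divides the polynomial $f$. So $\Pi_{t_1}\cap\cdots\cap\Pi_{t_k}=L_t$, and the lemma follows.
\qed

\begin{thm}\label{thm:degree}
We have $d_K(A)=\deg\overline{H}$.
\end{thm}

\pf
Put $d=d_K(A)$ and $k=N-n$. Let $L\subseteq U$ be the affine space of polynomials of degree at most $n$ with constant term $1$, and let $\varphi\colon L\to K^n$ be the restriction of $\pi$. If $g=\prod_{i=1}^n(1-x_iT)$, then
\[
g_j=(-1)^je_j,\qquad \varphi(g)=(p_a)_{a\in A}.
\]
So the extension of function fields given by $\varphi$ is $F_n/K(p_A)$. It is separable of degree $d$ by Lemma \ref{lem:sep}. Consequently there is a nonempty open set $\Omega\subseteq K^n$ over which every fiber of $\varphi$ consists of exactly $d$ points, at each of which $d\varphi$ is invertible.

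Fix $c\in\Omega$, and let $X=\pi^{-1}(c)$. The boundary $Z=\overline{X}\setminus U$ has dimension less than $k$. The set of $t\in K^k$ with $c-\pi(q_t)\in\Omega$ is open, and it contains $t=0$. By Lemma \ref{lem:slice} and the irreducibility of $K^k$, we can choose $t$ such that
\[
L_t\cap Z=\emptyset\quad\mbox{and}\quad c-\pi(q_t)\in\Omega.
\]

By the first condition, $\overline{X}\cap L_t$ lies in $U$. The map $g\mapsto q_tg$ is an isomorphism from $L$ onto $L_t\cap U$, and
\begin{equation}\label{eq:shift}
\pi(q_tg)=\pi(q_t)+\varphi(g).
\end{equation}
Therefore
\[
\overline{X}\cap L_t=\{q_tg\mid g\in L,\ \varphi(g)=c-\pi(q_t)\}.
\]
By the second condition, this set has exactly $d$ points. At each of them, \eqref{eq:shift} shows that $d\pi$ is injective on the tangent space of $L_t$. The tangent space of $X$ is the kernel of $d\pi$, so the intersection is transversal.

We have found a linear space of complementary dimension that meets $\overline{X}$ in exactly $d$ points, all of them smooth points of $\overline{X}$ at which the intersection is transversal. B\'ezout's theorem gives $\deg\overline{X}=d$. The theorem now follows from Lemma \ref{lem:fiber}.
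\qed

\medskip
We next determine the linear equations of $H$. This is where the set $P_A$ enters.

\begin{lem}\label{lem:vanish}
Let $Q=P_{(s_1,\ldots,s_r)}$ for some positive integers $s_1,\ldots,s_r$, and let $f\in H$. If $f_j=0$ for all $j\in Q\setminus A$ with $j\leq N$, then $f_j=0$ for all $j\in Q$ with $j\leq N$.
\end{lem}

\pf
Otherwise, let $j$ be the smallest element of $Q$ with $f_j\neq0$. By hypothesis, $j\in A$. The positive integers outside $Q$ are closed under addition. Hence every monomial of $W_j$ has a factor $f_i$ with $i\in Q$ and $i<j$, and this factor vanishes by the choice of $j$. Now \eqref{eq:newton} gives $\pi_j(f)=-jf_j\neq0$, contrary to $f\in H$.
\qed

\begin{thm}\label{thm:span}
The linear span of $H$ in $R$ is
\[
V=\{f\in R\mid f_j=0\mbox{ for all }j\in P_A\}.
\]
\end{thm}

\pf
Let $V'$ be the span of $H$. Since $P_A\subseteq A$, Lemma \ref{lem:vanish} with $Q=P_A$ shows that $V'\subseteq V$.

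By \eqref{eq:newton}, $H$ is stable under the substitutions $f(T)\mapsto f(\gamma T)$ with $\gamma\in K^*$. As $K$ is infinite, it follows that $V'$ is spanned by the powers of $T$ that it contains. For each positive integer $s\leq N$ outside $A$, Lemma \ref{lem:fiber} provides an element of $H$ with $f_s\neq0$. Hence $T^s\in V'$. Finally, $H$ is a group, so $V'$ contains $1$ and is closed under multiplication. Thus $V'$ contains $T^j$ whenever $j\leq N$ is a sum of positive integers outside $A$. These powers of $T$, together with $1$, span $V$.
\qed

\medskip
We shall use the following classical inequality, which is valid in every characteristic; see \cite[Proposition 0]{EH}. If an irreducible variety $Y\subseteq\PP^m$ lies in no hyperplane, then
\begin{equation}\label{eq:mindeg}
\deg Y\geq 1+m-\dim Y.
\end{equation}

\noindent{\it Proof of Theorem \ref{thm:main} and Conjecture \ref{conj}.}
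By Lemma \ref{lem:sep}, a fundamental set is admissible, and $d_K(A)$ is finite for admissible $A$. Assume that $A$ is admissible. The variety $\overline{H}$ is irreducible of dimension $N-n$. By Theorem \ref{thm:span}, it spans the space $\PP(V)$, which has dimension $N-|P_A|$. Theorem \ref{thm:degree} and \eqref{eq:mindeg} yield
\[
d_K(A)=\deg\overline{H}\geq 1+n-|P_A|=1+|A\setminus P_A|.
\]
This is \eqref{eq:main}. In particular, $d_K(A)=1$ forces $A=P_A$. Conversely, if $A=P_A$, then $\overline{H}$ and $\PP(V)$ have the same dimension. So they coincide, and $d_K(A)=1$. An application of Lemma \ref{lem:core} completes the proof.
\qed

\medskip
For example, let $K$ have characteristic zero and $A=\{1,4,5\}$. Then \eqref{eq:main} gives $d_K(A)\geq3$. In three variables,
\[
p_4=e_1^4-4e_1^2e_2+2e_2^2+4e_1e_3,\qquad
p_5=e_1^5-5e_1^3e_2+5e_1e_2^2+5e_1^2e_3-5e_2e_3.
\]
Eliminating $e_3$ expresses $p_5$ as a cubic polynomial in $e_2$ over $K(p_1,p_4)$, so the degree is exactly $3$. Equality in \eqref{eq:main} also holds in characteristic zero for $A=\{1,\ldots,N\}\setminus\{s\}$ with $s<N$. Here $H=\{\exp(\gamma T^s)\mid\gamma\in K\}$, whose closure is a rational normal curve of degree $\lfloor N/s\rfloor$, while $|A\setminus P_A|=\lfloor N/s\rfloor-1$.

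The genus of a numerical semigroup is its number of gaps. Theorem \ref{thm:main} gives the following enumeration.

\begin{cor}
In characteristic zero, the number of fundamental sets of $n$ positive integers equals the number of numerical semigroups of genus $n$. In characteristic $q>0$, it equals the number of those semigroups that contain $q$.
\end{cor}

In characteristic zero these numbers are $1,2,4,7,12,23,\ldots$ for $n\geq1$. By a theorem of Zhai \cite{Zhai}, they are asymptotic to a constant multiple of $((1+\sqrt5)/2)^n$. In characteristic two, the only fundamental set of $n$ positive integers is $\{1,3,\ldots,2n-1\}$.

Statement (ii) of Theorem \ref{thm:main} leads to an explicit inversion formula. For gap sets of semigroups, formulas of this kind are known; see \cite{BEL,Foulkes}. The point here is that one formula covers every fundamental set. We write $\sch_{\lambda/\mu}$ for a skew Schur function.

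\begin{cor}
Let $A=\beta(\lambda)$ be fundamental over $\QQ$, with $|A|=n$. Then
\[
e_k=\frac{\sch_{\lambda/(1^{n-k})}}{\sch_{\lambda/(1^n)}}\qquad(1\leq k\leq n),
\]
and the numerator and denominator are polynomials in the power sums $p_a$ with $a\in A$.
\end{cor}

\pf
By Theorem \ref{thm:main}, $\lambda$ has no hook of length $s$ for any $s\notin A$. By the Murnaghan--Nakayama rule \cite[Section 7.17]{Stanley}, the symmetric function $\sch_\lambda$ is therefore a polynomial in the $p_a$ with $a\in A$. Substitute $x_1^j+\cdots+x_n^j-y^j$ for $p_j$, for every $j$. This turns $\sch_\lambda$ into
\[
G(y)=\sum_{k=0}^n(-y)^k\,\sch_{\lambda/(1^k)}(x_1,\ldots,x_n),
\]
so the coefficients of $G$ lie in $\QQ[p_a\mid a\in A]$. The value $G(x_i)$ is $\sch_\lambda$ evaluated at $n-1$ variables, which is zero since $\lambda$ has $n$ parts. Also $\sch_{\lambda/(1^n)}=\sch_{(\lambda_1-1,\ldots,\lambda_n-1)}$ is nonzero in $n$ variables. Hence $G(y)=\sch_{\lambda/(1^n)}\prod_{i=1}^n(x_i-y)$. Comparing coefficients gives the formula.
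\qed

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:3}

In this section, we bound $\deg\overline{H}$ in terms of the degrees of the polynomials that define $H$. As consequences, we describe the sets of degree two and show that only finitely many sets of a given size have a given degree.

Throughout, $K$ has characteristic zero. Then \eqref{eq:pi} is equivalent to $\log f\equiv-\sum_j\pi_j(f)T^j/j$, and so
\begin{equation}\label{eq:log}
\pi_j(f)=j\sum_{m\geq1}\frac{(-1)^m}{m}\sum_{j_1+\cdots+j_m=j}f_{j_1}\cdots f_{j_m},
\end{equation}
where all the indices are positive. In particular, every monomial whose indices add up to $j$ occurs in $\pi_j$ with a nonzero coefficient.

We use B\'ezout's inequality \cite[Example 12.3.1]{Fulton}. It states that, for equidimensional projective varieties $Y_1,\ldots,Y_r\subseteq\PP^m$, the sum of the degrees of the irreducible components of $Y_1\cap\cdots\cap Y_r$ is at most $\prod_i\deg Y_i$.

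By Lemma \ref{lem:fiber}, the coordinates $f_s$ with $s\in\{1,\ldots,N\}\setminus A$ identify $H$ with $K^{N-n}$. We call them the free coordinates. For each $a\in A$, the restriction of $f_a$ to $H$ is a polynomial $\Phi_a$ in the free coordinates.

\begin{lem}\label{lem:graph}
For every $a\in A$, the total degree of $\Phi_a$ is at most $d_K(A)$.
\end{lem}

\pf
We may assume that $\Phi_a$ has degree $\delta\geq1$. Choose an affine line in $K^{N-n}$ on which $\Phi_a$ still has degree $\delta$. Then choose $\gamma\in K$ such that $\Phi_a=\gamma$ has $\delta$ distinct solutions on this line. The conditions that the free coordinates lie on the line and that $f_a=\gamma$ define an affine subspace of $U$, which meets $H$ in exactly $\delta$ points. These are isolated points of the intersection of $\overline{H}$ with a linear space. B\'ezout's inequality and Theorem \ref{thm:degree} give $\delta\leq\deg\overline{H}=d_K(A)$.
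\qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:bounds}.}
To prove (a), put $Q=P_{(s_1,\ldots,s_r)}$. We may assume that $\ell\geq2$. Set equal to zero all the free coordinates whose indices lie in $Q$. By Lemma \ref{lem:vanish}, we then have $f_j=0$ for every $j\in Q$ with $j\leq N$. By the choice of $a$, every positive integer $j<a$ outside $Q$ is also outside $A$, so the corresponding $f_j$ remain independent variables. In view of \eqref{eq:newton} and \eqref{eq:log}, the polynomial $\Phi_a$ specializes to
\[
\sum_{m\geq2}\frac{(-1)^m}{m}\sum_{\substack{j_1+\cdots+j_m=a\\ j_1,\ldots,j_m\notin Q}}f_{j_1}\cdots f_{j_m}.
\]
The given expression of $a$ contributes a monomial of degree $\ell$, and no cancellation is possible. Thus $\deg\Phi_a\geq\ell$, and (a) follows from Lemma \ref{lem:graph}.

To prove (b), we work in the space $\PP(V)$ of Theorem \ref{thm:span}. For $a\in P_A$, every monomial of $\pi_a$ has a factor indexed by $P_A$, so $\pi_a$ vanishes identically on $U\cap V$. For $a\in A\setminus P_A$, the restriction of $\pi_a$ to $U\cap V$ involves exactly those monomials whose indices all lie outside $P_A$. Each such index is a sum of one or more positive integers outside $A$. Hence this restriction has degree $\ell_A(a)$.

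It follows that $H$ is cut out in the chart $U\cap V$ by equations of degrees $\ell_A(a)$, one for each $a\in A\setminus P_A$. So $\overline{H}$ is an irreducible component of the intersection of the corresponding projective hypersurfaces in $\PP(V)$. B\'ezout's inequality and Theorem \ref{thm:degree} now give (b).
\qed

\begin{cor}
If $A\setminus P_A=\{a\}$, then $d_K(A)=\ell_A(a)$. Moreover, $d_K(A)=2$ if and only if $A\setminus P_A$ consists of a single element $a$ and $\ell_A(a)=2$.
\end{cor}

\pf
Suppose that $A\setminus P_A=\{a\}$. Theorem \ref{thm:bounds}(a), applied to the moduli defining $P_A$, gives $d_K(A)\geq\ell_A(a)$. Part (b) gives the reverse inequality. If $d_K(A)=2$, then $|A\setminus P_A|=1$ by Theorem \ref{thm:main}, and the second assertion follows from the first.
\qed

\begin{cor}
Let $A=\{a_1<\cdots<a_n\}$ and $a_0=0$. Then
\[
d_K(A)\geq\left\lfloor\frac{a_i}{a_{i-1}+1}\right\rfloor\qquad(1\leq i\leq n).
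\]
Consequently, for given $n$ and $d$, only finitely many sets $A$ of $n$ positive integers satisfy $d_K(A)\leq d$.
\end{cor}

\pf
Put $s=a_{i-1}+1$. We have $P_{(s,s+1,\ldots,2s-1)}=\{1,\ldots,s-1\}$, and the smallest element of $A$ outside this poset is $a_i$. It is a sum of $\lfloor a_i/s\rfloor$ terms from $\{s,\ldots,2s-1\}$, so Theorem \ref{thm:bounds}(a) gives the inequality. If $d_K(A)\leq d$, then $a_i<(d+1)(a_{i-1}+1)$ for all $i$, which bounds $a_n$ in terms of $n$ and $d$.
\qed

\section{Proof of Theorem \ref{thm:laurent}}\label{sec:4}

In this section, we allow negative exponents, and $K$ again has arbitrary characteristic. The positive power sums depend on the lowest coefficients of a polynomial, and the negative ones depend on the highest. For polynomials of large degree these two groups of coefficients are disjoint, which leads to the product formula.

The join of two irreducible projective varieties lying in complementary linear subspaces is the union of the lines that meet both. Its degree is the product of their degrees; see \cite[Example 8.4.5]{Fulton}.

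Choose $M\geq\max_{a\in A}|a|$, and put $N=2M+1$. As before, let $\PP^N$ be the space of nonzero polynomials of degree at most $N$ up to scalars. Let $U^\circ\subseteq\PP^N$ be the open set where $f_0f_N\neq0$. A point of $U^\circ$ has the form $f=f_0\prod_{i=1}^N(1-y_iT)$ with all $y_i\neq0$, and we define
\[
\pi(f)=\big(y_1^a+\cdots+y_N^a\big)_{a\in A}\in K^n.
\]

\begin{lem}\label{lem:join}
The map $\pi\colon U^\circ\to K^n$ is a morphism whose differential is everywhere surjective. Each fiber $X$ is irreducible of dimension $N-n$, and $\deg\overline{X}=d_K(A^+)\,d_K(A^-)$.
\end{lem}

\pf
Let $U_M$ be the group $U$ of Section \ref{sec:2}, formed modulo $T^{M+1}$. For $f\in U^\circ$, put
\[
f^+=\frac1{f_0}\sum_{j=0}^Mf_jT^j,\qquad f^-=\frac1{f_N}\sum_{j=0}^Mf_{N-j}T^j.
\]
Since $N=2M+1$, the map $f\mapsto(f^+,f^-,f_N/f_0)$ is an isomorphism from $U^\circ$ onto $U_M\times U_M\times K^*$. Modulo $T^{M+1}$, we have $f^+\equiv\prod_i(1-y_iT)$ and $f^-\equiv\prod_i(1-y_i^{-1}T)$. So the components of $\pi(f)$ are $\pi_a(f^+)$ for $a\in A^+$ and $\pi_a(f^-)$ for $a\in A^-$.

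By Lemma \ref{lem:fiber}, $d\pi$ is surjective and $X\cong X^+\times X^-\times K^*$, where $X^\pm\subseteq U_M$ is a fiber of $(\pi_a)_{a\in A^\pm}$. Hence $X$ is irreducible of dimension $2M-n+1=N-n$.

Place $X^+$ in the subspace of $\PP^N$ with coordinates $f_0,\ldots,f_M$, and place $X^-$ in the complementary subspace with coordinates $f_N,\ldots,f_{M+1}$. Then $X$ is the union of the lines from $X^+$ to $X^-$ with their two endpoints removed. So $\overline{X}$ is the join of $\overline{X^+}$ and $\overline{X^-}$. By Lemma \ref{lem:fiber} and Theorem \ref{thm:degree}, these have degrees $d_K(A^+)$ and $d_K(A^-)$. This remains true if $A^\pm$ is empty, for then $X^\pm=U_M$.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:laurent}.}
Put $d=d_K(A)$ and $k=N-n$. Let $L^\circ$ be the variety of polynomials $g=\prod_{i=1}^n(1-x_iT)$ with all $x_i\neq0$, and define $\varphi\colon L^\circ\to K^n$ by $\varphi(g)=(p_a)_{a\in A}$. By Lemma \ref{lem:sep}, there is a nonempty open set $\Omega\subseteq K^n$ over which every fiber of $\varphi$ consists of exactly $d$ points, at each of which $d\varphi$ is invertible.

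For $t\in(K^*)^k$, let $\sigma(t)=(t_1^a+\cdots+t_k^a)_{a\in A}$. The map $g\mapsto q_tg$ is an isomorphism from $L^\circ$ onto $L_t\cap U^\circ$, and
\begin{equation}\label{eq:shift2}
\pi(q_tg)=\sigma(t)+\varphi(g).
\end{equation}
Fix $c\in\Omega+\sigma(1,\ldots,1)$, and let $X=\pi^{-1}(c)$. The condition $c-\sigma(t)\in\Omega$ defines a nonempty open subset of $(K^*)^k$. The closed set $\overline{X}\setminus U^\circ$ has dimension less than $k$. By Lemma \ref{lem:slice}, we may choose $t$ satisfying this condition such that $L_t$ avoids $\overline{X}\setminus U^\circ$.

By \eqref{eq:shift2}, the intersection $\overline{X}\cap L_t$ consists of exactly $d$ points, and at each of them $d\pi$ is injective on the tangent space of $L_t$. These are therefore smooth points of $\overline{X}$ at which the intersection is transversal. Hence $\deg\overline{X}=d$. Comparing with Lemma \ref{lem:join} completes the proof.
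\qed

\medskip
Combining Lemma \ref{lem:sep} with Theorems \ref{thm:main} and \ref{thm:laurent}, we obtain all the fundamental sets of integer exponents.

\begin{cor}
A finite nonempty set $A$ of nonzero integers is fundamental over $K$ if and only if it is admissible and both $\NN^+\setminus A^+$ and $\NN^+\setminus A^-$ are closed under addition.
\end{cor}

\end{document}
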